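\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\least}{{}_{\downarrow}}

\begin{document}

\title{Zonotopal algebra with arbitrary assignments}
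\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\noindent{\bf Key words.} Power ideals, kernels of differential operators,
Hilbert series, fat points, polynomial interpolation, alcoved polytopes,
trees, graphic matroids, Cox rings.

\smallskip
\noindent{\bf AMS subject classification.} 13F20, 13D40, 13A50, 14C20, 14E30,
05B35, 05C05, 52B20, 52C35, 41A63.\par}

\begin{abstract}
Zonotopal algebra describes the kernel of a power ideal when the exponents are
read off a vector configuration, up to a tightly controlled correction. We give
a theory in which the exponents are {\it arbitrary}. It covers all ideals
generated by powers of the roots $D_i-D_j$ and of the ideals of the root
subsystems of type $A$. The kernel always has a basis of products of linear
forms, indexed by trees, and its Hilbert function is a lattice point count.
Among unimodular configurations, such a theory exists exactly for the graphic
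ones. As consequences we solve the fat point problem at the roots of type $A$
for all multiplicities, find generators for the Nagata invariants of every
graph, and obtain a zonotopal algebra for every alcoved polytope.
\end{abstract}

\section{Introduction}

{\bf General.} Let $V$ be a finite-dimensional complex vector space, and let
$\Pi$ be the ring of polynomials on $V$. The directional derivatives $D_v$,
$v\in V$, generate the ring of differential operators with constant
coefficients. For a subspace $U\subset V$, let $\dd_U$ be the ideal generated by
the operators $D_u$, $u\in U$. Given a finite family $\calU$ of subspaces, an
{\bf assignment} is any map
$$\rho:\calU\to\Z\cup\{\infty\},$$
and its {\bf power ideal} is
$$\calI_\rho:=\sum_{U\in\calU}\dd_U^{\,\rho(U)+1}.$$
Here a power with exponent $\le0$ is the whole ring, and a power with exponent
$\infty$ is zero. The polynomials annihilated by $\calI_\rho$ form the graded
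space
\begin{equation}\label{kernel}
\ker\calI_\rho=\{f\in\Pi\mid \deg_Uf\le\rho(U)\ \text{ for all } U\in\calU\},
\end{equation}
where $\deg_Uf$ is the degree of $u\mapsto f(t+u)$ on $U$ for generic $t$, and
$\deg_U0=-\infty$.

One would like to know the Hilbert function of this space, to have an explicit
basis for it, and to recognize it as an interpolation space of some geometric
object. A form $f$ of degree $d$ vanishes along $U$ to order exactly
$d-\deg_Uf$. So the first question asks how many hypersurfaces of a given degree
have prescribed multiplicities along given linear spaces; see \cite{EI}.

\bigskip\noindent
{\bf Zonotopal algebra.} All three questions have good answers for one kind of
assignment. Let $X$ be a multiset of nonzero linear forms that spans $V^*$, let
$\calU$ consist of $V$ and the nonzero intersections of their kernels, and put
$$\rho_X(U):=\#\{x\in X\mid x|_U\neq0\}.$$

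\begin{theorem}[\cite{PS,HR,AP}]
The space $\ker\calI_{\rho_X}$ is spanned by the products $\prod_{x\in Z}x$,
$Z\subset X$. Its dimension is the number of independent subsets of $X$.
\end{theorem}

This is the external layer of zonotopal algebra. The central and internal layers
correspond to $\rho_X-1$ and $\rho_X-2$. The later work has enlarged the
correction that may be added to $\rho_X$: any nonnegative constant in \cite{AP},
an indicator function in \cite{HRX}, and both in \cite{L}. A cohomological
treatment of these cases is given in \cite{CL}. Li and Ron \cite{LR} made the
correction itself an assignment on the subsets of $X$, with the aim of reaching
a larger class of polytopes. They obtained a dual pair of spaces and explicit
bases when that assignment is monotone and grows by at most one at each step. In
all of these theories the exponents remain tied to $X$.

\bigskip\noindent
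{\bf Arbitrary exponents.} Much less is known when $\rho$ is free. It is natural
to treat all assignments at once, through the algebra
\begin{equation}\label{defR}
R(\calU):=\bigoplus_{\rho\in\N^{\calU}}z^\rho\,\ker\calI_\rho\ \subset\
\Pi[z_U\mid U\in\calU],\qquad z^\rho:=\prod_{U}z_U^{\rho(U)},
\end{equation}
where $\N=\{0,1,\ldots\}$. When $\calU$ consists of lines, this is the kind of
invariant ring with which Nagata \cite{N} answered Hilbert's fourteenth problem
in the negative. For lines in general position it is finitely generated only in
a short list of cases \cite{M,CT06}. Sturmfels and Xu \cite{SX} computed Hilbert
functions in such cases by means of sagbi bases. They also identified zonotopal
algebra with a subring of $R(\calU)$, which is in general a proper one.

Special position does not guarantee a good answer either. For the flats of the
braid arrangement one meets the Cox ring of $\overline M_{0,n}$, which is not
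finitely generated for $n\ge10$ \cite{CT15,HKL}.

\bigskip\noindent
{\bf Connection with polytopes and the least map.} For a finite set
$\Theta\subset V^*$, consider the linear combinations $f$ of the exponentials
$t\mapsto e^{\theta\cdot t}$, $\theta\in\Theta$. Let $f\least$ be the first
nonzero homogeneous term in the Taylor series of $f\ne0$. The span $\Pi(\Theta)$
of all these terms is the {\bf least space} of $\Theta$.

\begin{theorem}[\cite{BR}]\label{leastthm}
For every finite $\Theta$, $\dim\Pi(\Theta)=\#\Theta$.
\end{theorem}

For unimodular $X$, the space $\ker\calI_{\rho_X}$ is the least space of the
lattice points of the zonotope of $X$ \cite{HR}. The least spaces of general
lattice polytopes are the subject of the graded Ehrhart theory of \cite{RR}.
They can behave badly \cite{C}. Positive results are available for, among
others, unimodular zonotopes \cite{CP}, slices of cubes \cite{LM} and alcoved
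polytopes of type $A$ \cite{KMT}.

\bigskip\noindent
{\bf Our setup.} Let $[n]:=\{1,\ldots,n\}$, and let $e_1,\ldots,e_n$ be the
standard basis of $\C^n$. For $S\subset[n]$ put
$$V_S:=\Span\{e_i-e_j\mid i,j\in S\},\qquad
V:=V_{[n]}=\{t\in\C^n\mid t_1+\cdots+t_n=0\}.$$
We take for $\calU$ the spaces $V_S$ with $\#S\ge2$, and write $\rho(S)$,
$\deg_S$ and $D_{ij}$ in place of $\rho(V_S)$, $\deg_{V_S}$ and $D_{e_i-e_j}$.
Thus
$$\calI_\rho=\sum_{S}\big(D_{ij}\mid i,j\in S\big)^{\rho(S)+1}.$$
No condition whatsoever is imposed on the $2^n-n-1$ values $\rho(S)$. The linear
forms from which we build the kernel are
$$t_A:=\sum_{i\in A}t_i,\qquad \emptyset\neq A\subset[n]\setminus\{1\},$$
and the products that we need are described by trees.

\begin{definition}
A {\bf tree on $[n]$} is a finite tree $T$ together with a placement of the
labels $1,\ldots,n$ at its vertices, such that no proper subtree contains all
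the labels. A vertex may carry any number of labels. For nonempty $S\subset[n]$,
let $T_S$ be the smallest subtree that contains the labels in $S$, and let
$\ell_T(S)$ be its number of edges. We call $T$ {\bf short} (for $\rho$) if
$$\ell_T(S)\le\rho(S)\quad\text{whenever }\#S\ge2.$$
The {\bf signature} of $T$ is $(\alpha_2,\ldots,\alpha_n)$, where $\alpha_j$ is
the distance from the label $j$ to $T_{[j-1]}$.
\end{definition}

Each edge $\varepsilon$ of $T$ separates a nonempty set $A(\varepsilon)$ of
labels from the label $1$. We set
$$p_T:=\prod_{\varepsilon}t_{A(\varepsilon)},\qquad
\calP_\rho:=\Span\{p_T\mid T\text{ is short for }\rho\}.$$

To count signatures, we eliminate the last label. For $n\ge2$ let
$$m(\rho):=\min_{i<n}\rho(\{i,n\}).$$
For an integer $0\le k\le m(\rho)$, define an assignment $\rho_k$ on the subsets
of $[n-1]$ by
\begin{equation}\label{rhok}
\rho_k(S):=\min\Big\{\rho(S),\ \ \rho(S\cup n)-k,\ \
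\min_{S=S'\sqcup S''}\big(\rho(S'\cup n)+\rho(S''\cup n)-2k\big)\Big\},
\end{equation}
where $S'$ and $S''$ are nonempty. Finally, define
$\Lambda(\rho)\subset\N^{n-1}$ by
\begin{equation}\label{Lambda}
\Lambda(\rho):=\{(\alpha',k)\mid 0\le k\le m(\rho),\ \alpha'\in\Lambda(\rho_k)\}.
\end{equation}
For $n=1$, the set $\Lambda(\rho)$ consists of the empty sequence.

\begin{theorem}\label{main} Let $\rho$ be any assignment. Then:
\begin{itemize}
\item $\ker\calI_\rho=\calP_\rho$.
\item The signatures of the short trees are exactly the elements of
$\Lambda(\rho)$. If $T^\alpha$ is any short tree of signature $\alpha$, then the
products
$$p_{T^\alpha},\qquad \alpha\in\Lambda(\rho),$$
form a homogeneous basis for $\ker\calI_\rho$.
\item The Hilbert series of $\ker\calI_\rho$ is
$H_\rho(q)=\sum_{\alpha\in\Lambda(\rho)}q^{|\alpha|}$, where
$|\alpha|:=\alpha_2+\cdots+\alpha_n$.
\end{itemize}
\end{theorem}

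The set $\Lambda(\rho)$ consists of the lattice points of a polyhedron whose
defining inequalities are linear in $\rho$ (Proposition \ref{cone}). When $\rho$
is finite only on pairs, the theorem concerns ideals generated by powers of
linear forms, and takes the following shape.

\begin{corollary}\label{pure}
Given $c_{ij}=c_{ji}\in\Z\cup\{\infty\}$, let $H_c(q)$ be the Hilbert series of
the kernel of the ideal
$$\big(D_{ij}^{\,c_{ij}+1}\mid 1\le i<j\le n\big).$$
This kernel is spanned by the products $p_T$ for which the labels $i$ and $j$
are at distance at most $c_{ij}$ in $T$, for all $i<j$. For $n=1$ we have
$H_c=1$, and for $n\ge2$
$$H_c(q)=\sum_{0\le k\le\min_{i<n}c_{in}}q^k\,H_{c^k}(q),\qquad
c^k_{ij}:=\min\{c_{ij},\ c_{in}+c_{jn}-2k\}\quad(i<j<n).$$
\end{corollary}

The coefficient of $q^d$ in $H_c$ is the dimension of the space of forms of
degree $d$ on $\PP^{n-2}$ with multiplicity at least $d-c_{ij}$ at each of the
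$\binom n2$ points $e_i-e_j$. So the corollary solves the fat point problem at
these points for all degrees and multiplicities. For $n=4$ the blow-up of the
six points is the resolution of Cayley's cubic surface, and the answer follows
from \cite{H}. We know of no earlier solution for $n\ge5$.

\begin{example}\label{eg1}
Let $n=4$, $c_{12}=c_{23}=c_{34}=c_{14}=1$ and $c_{13}=c_{24}=\infty$.
Eliminating the label $4$ gives $k\in\{0,1\}$ and $c^k_{13}=2-2k$, while
$c^k_{12}=c^k_{23}=1$. Continuing, we find the signatures
$$000,\quad100,\quad010,\quad110,\quad001,\quad101.$$
Hence the kernel of $(D_{12}^2,D_{23}^2,D_{34}^2,D_{14}^2)$ has Hilbert series
$1+3q+2q^2$.
\end{example}

Our second theorem shows that Theorem \ref{main} is as general as it can be in
the unimodular setting. Let $Y$ be a finite configuration of nonzero vectors
that spans a space $V$. It is {\bf unimodular} if all bases contained in $Y$
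generate the same lattice. Let $\calU(Y)$ be the family of subspaces spanned by
those nonempty subsets of $Y$ that are connected as matroids. It contains the
span of each vector and of each circuit. For the roots $e_i-e_j$ it is precisely
the family of the spaces $V_S$.

\begin{theorem}\label{class}
For a unimodular configuration $Y$, the following are equivalent:
\begin{itemize}
\item[(a)] For every assignment $\rho$ on $\calU(Y)$, the space $\ker\calI_\rho$
is spanned by products of linear forms.
\item[(b)] The matroid of $Y$ is graphic.
\end{itemize}
Moreover, if $Y$ represents the cographic matroid of $K_{3,r}$ with $r\ge9$,
then $R(\calU(Y))$ is not finitely generated.
\end{theorem}

We return to the spaces $V_S$. For a family $\calS$ of subsets of $[n]$, each
with at least two elements, let $R(\calS)$ be the algebra (\ref{defR}) of
$\{V_S\mid S\in\calS\}$. We say that $A$ {\bf splits} $S$ if $S$ meets both $A$
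and its complement.

\begin{theorem}\label{fg}
For every $\calS$, the algebra $R(\calS)$ is generated by the elements
\begin{equation}\label{gens}
z_S\quad(S\in\calS),\qquad\qquad
t_A\prod_{S\in\calS,\ A\text{ splits }S}z_S
\quad(\emptyset\neq A\subset[n]\setminus\{1\}).
\end{equation}
They form a sagbi basis, and the initial algebra is a normal affine semigroup
ring. In particular, $R(\calS)$ is normal and Cohen--Macaulay.
\end{theorem}

In \S4 we deduce that the Nagata action of the cycle space of any graph has a
finitely generated ring of invariants. We also deduce that the blow-up of
$\PP^{n-2}$ along all the spaces $\PP(V_S)$ is a Mori dream space, in contrast
with $\overline M_{0,n}$.

Finally, a large family of assignments comes from polytopes. Given integers
$u_{ij}$, for $i\neq j$ in $[n]$, let
$$\Theta_u:=\{\theta\in\Z^n/\Z(1,\ldots,1)\mid \theta_i-\theta_j\le u_{ij}
\text{ for all }i\ne j\}\subset V^*.$$
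These are the sets of lattice points of the {\bf alcoved polytopes} \cite{LP},
which include the order polytopes and the hypersimplices. Let $\rho_u(S)$ be the
cost of a cheapest tour of $S$:
$$\rho_u(S):=\min\,(u_{i_1i_2}+u_{i_2i_3}+\cdots+u_{i_si_1}),$$
with the minimum taken over all orderings $i_1,\ldots,i_s$ of $S$.

\begin{theorem}\label{alcoved}
For every $u$, $\ \Pi(\Theta_u)=\ker\calI_{\rho_u}=\calP_{\rho_u}$.
\end{theorem}

\noindent
We close the introduction with some comments on the methods and their limits.

1. Dividing by a linear form and restricting to its zero set is the usual
deletion and contraction argument of \cite{PS,HR,AP}. The difficulty with a free
assignment is to show that every admissible polynomial on the hyperplane
extends. The new ingredient is that, for trees, this is an instance of the Helly
property of subtrees. The encoding of a tree by the splits of its labels goes
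back to Buneman \cite{B}, and the use of sagbi bases follows \cite{SX}.

2. Theorem \ref{alcoved} overlaps with \cite{KMT} and, for slices of cubes, with
\cite{LM}. The fiber count in its proof is a coordinate compression, the
technique of \cite{KMT}, and we claim no novelty for the graded count of the
points of $\Theta_u$. The other three theorems do not depend on it.

3. The connectedness in the definition of $\calU(Y)$ cannot be dropped. A single
circuit is graphic, but the family of {\it all} its flats leads to
$\overline M_{0,n}$ (see \S5).

4. We do not classify the non-unimodular configurations with property (a). If
only the lines in $\calU(Y)$ are used, the cographic matroid of $K_{3,3}$ is
still an obstruction, but we have not decided whether that of $K_5$ is one.

\section{Construction and analysis of $\calP_\rho$}

This section proves Theorem \ref{main}. We attach a signature to every nonzero
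polynomial, show that the signatures occurring in $\ker\calI_\rho$ lie in
$\Lambda(\rho)$, and then realize every element of $\Lambda(\rho)$ by a short
tree. The following rules are used throughout.

\begin{lemma}\label{rules}
Let $f,g$ be nonzero polynomials on $V$, and let $U,U'$ be subspaces.
\begin{itemize}
\item[(i)] $\deg_U(fg)=\deg_Uf+\deg_Ug$.
\item[(ii)] $0\le\deg_Uf\le\deg_{U+U'}f\le\deg_Uf+\deg_{U'}f$.
\item[(iii)] If $U\subset U'$, then $\deg_U(f|_{U'})\le\deg_Uf$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (iii), and the first two inequalities of (ii), are clear from the
definition. For the last inequality, let $a:=\deg_Uf$ and $b:=\deg_{U'}f$. Then
$$\dd_{U+U'}^{a+b+1}=(\dd_U+\dd_{U'})^{a+b+1}\subset\dd_U^{a+1}+\dd_{U'}^{b+1},$$
and the ideal on the right annihilates $f$.
\end{proof}

We use $t_2,\ldots,t_n$ as coordinates on $V$. Exponents
$\alpha=(\alpha_2,\ldots,\alpha_n)$ are ordered by comparing $\alpha_n$ first,
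then $\alpha_{n-1}$, and so on. The {\bf signature} $\sig f$ of a nonzero
polynomial is the smallest exponent that occurs in it. It can be computed
recursively. The zero set of $t_n$ in $V$ is $V_{[n-1]}$. Write
\begin{equation}\label{peel}
f=t_n^k\,g,\qquad \bar g:=g|_{V_{[n-1]}}\neq0.
\end{equation}
Then $\sig f=(\sig\bar g,k)$.

\begin{lemma}\label{treepoly}
Let $T$ be a tree on $[n]$. Then $\deg_Sp_T=\ell_T(S)$ for all nonempty $S$, and
$\sig p_T$ is the signature of $T$. In particular,
$\calP_\rho\subset\ker\calI_\rho$.
\end{lemma}

\begin{proof}
The form $t_A$ is nonzero on $V_S$ exactly when $A$ splits $S$. The set
$A(\varepsilon)$ splits $S$ exactly when $\varepsilon$ is an edge of $T_S$. So
the first claim follows from Lemma \ref{rules}(i).

Signatures add under multiplication, and the signature of $t_A$ is that of
$t_{\min A}$. The edges with $\min A(\varepsilon)=j$ are those that separate the
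label $j$ from all smaller labels. They form the path from $j$ to $T_{[j-1]}$,
which gives the second claim. The last claim follows from the first and
(\ref{kernel}).
\end{proof}

\begin{proposition}\label{restrict}
Let $n\ge2$ and $0\neq f\in\ker\calI_\rho$, and let $k$ and $\bar g$ be as in
{\rm(\ref{peel})}. Then $k\le m(\rho)$ and $\bar g\in\ker\calI_{\rho_k}$.
\end{proposition}

\begin{proof}
Let $S\subset[n-1]$ be nonempty. The form $t_n$ vanishes on $V_S$ but not on
$V_{S\cup n}$. Hence, by Lemma \ref{rules}(i),
\begin{equation}\label{degg}
\deg_Sg=\deg_Sf,\qquad 0\le\deg_{S\cup n}g=\deg_{S\cup n}f-k\le\rho(S\cup n)-k.
\end{equation}
Taking singletons for $S$ shows that $k\le m(\rho)$.

Now let $\#S\ge2$. We bound $\deg_S\bar g$ by each term of (\ref{rhok}), using
Lemma \ref{rules} and (\ref{degg}). First,
$\deg_S\bar g\le\deg_Sg\le\rho(S)$. Second,
$$\deg_S\bar g\le\deg_{S\cup n}g\le\rho(S\cup n)-k.$$
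Third, if $S=S'\sqcup S''$, then $V_{S\cup n}=V_{S'\cup n}+V_{S''\cup n}$, and so
$$\deg_S\bar g\le\deg_{S'\cup n}g+\deg_{S''\cup n}g
\le\rho(S'\cup n)+\rho(S''\cup n)-2k.\qedhere$$
\end{proof}

The converse step rests on a classical property of trees, whose short proof we
recall.

\begin{lemma}[Helly property]\label{helly}
If finitely many subtrees of a tree meet pairwise, then they have a common
vertex.
\end{lemma}

\begin{proof}
Choose a root. Each subtree has a unique vertex nearest to the root, its top.
Let $v$ be a top that is farthest from the root, say the top of $N$. Any other
subtree $N'$ of the family contains a vertex $w$ of $N$. Both $v$ and the top of
$N'$ lie on the path from $w$ to the root, and $v$ comes no later. Since $N'$
contains the path from $w$ to its own top, it contains $v$.
\end{proof}

\begin{proposition}\label{extend}
Let $n\ge2$ and $0\le k\le m(\rho)$. Let $T$ be a tree on $[n-1]$ that is short
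for $\rho_k$ and has signature $\alpha'$. Then there is a tree on $[n]$ that is
short for $\rho$ and has signature $(\alpha',k)$.
\end{proposition}

\begin{proof}
For each nonempty $S\subset[n-1]$ put
$$r_S:=\rho(S\cup n)-k-\ell_T(S).$$
Then $r_S\ge0$. For a singleton this holds because $k\le m(\rho)$, and otherwise
it holds by the second term of (\ref{rhok}). Let $N_S$ be the subtree of $T$
formed by the vertices at distance at most $r_S$ from $T_S$.

We claim that any two of these subtrees, $N_{S'}$ and $N_{S''}$, meet. This is
clear if $T_{S'}$ meets $T_{S''}$. Otherwise $S'$ and $S''$ are disjoint, and
$T_{S'\cup S''}$ consists of $T_{S'}$, $T_{S''}$ and the path that joins them.
If this path has $\delta$ edges, then the third term of (\ref{rhok}) gives
$$\ell_T(S')+\ell_T(S'')+\delta=\ell_T(S'\cup S'')
\le\rho(S'\cup n)+\rho(S''\cup n)-2k.$$
That is, $\delta\le r_{S'}+r_{S''}$. Each radius is a nonnegative integer or
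$\infty$, so some vertex of the path lies in both $N_{S'}$ and $N_{S''}$. This
proves the claim.

By Lemma \ref{helly}, there is a vertex $v$ that lies in every $N_S$. Attach to
$T$ at $v$ a new path with $k$ edges, and put the label $n$ at its far end (at
$v$ itself if $k=0$). The result $T^+$ is a tree on $[n]$ with signature
$(\alpha',k)$. For $S\subset[n-1]$ with $\#S\ge2$ we have
$$\ell_{T^+}(S)=\ell_T(S)\le\rho_k(S)\le\rho(S),$$
and for every nonempty $S\subset[n-1]$ we have
$$\ell_{T^+}(S\cup n)=\ell_T(S)+\dist(v,T_S)+k\le\ell_T(S)+r_S+k=\rho(S\cup n).$$
So $T^+$ is short for $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n=1$ the kernel consists of the constants, and the only tree is a single
vertex, with $p_T=1$. Induction on $n$, using Propositions \ref{restrict} and
\ref{extend} respectively, now shows two things:
\begin{itemize}
\item every nonzero $f\in\ker\calI_\rho$ has $\sig f\in\Lambda(\rho)$;
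\item every $\alpha\in\Lambda(\rho)$ is the signature of a short tree.
\end{itemize}
Together with Lemma \ref{treepoly}, these show that $\Lambda(\rho)$ is the set
of signatures of the short trees.

The polynomials $p_{T^\alpha}$ lie in $\ker\calI_\rho$. They are linearly
independent, since their signatures are distinct, and $p_{T^\alpha}$ is
homogeneous of degree $|\alpha|$. To see that they span, let $f\ne0$ be a
homogeneous element of the kernel, of degree $d$, and let $\alpha:=\sig f$. Then
$\alpha\in\Lambda(\rho)$ and $|\alpha|=d$. Subtracting a suitable multiple of
$p_{T^\alpha}$ leaves either zero or an element of the kernel of degree $d$ with
a larger signature. There are finitely many exponents of degree $d$, so the
process ends at zero. All three assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pure}]
Put $\rho(\{i,j\}):=c_{ij}$, and $\rho(S):=\infty$ for $\#S\ge3$. By
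(\ref{rhok}), $\rho_k$ equals $c^k$ on pairs and $\infty$ on larger sets. Now
apply Theorem \ref{main} and (\ref{Lambda}).
\end{proof}

\begin{example}[Continuation of Example \ref{eg1}]\label{eg2}
For the signature $110$, take a path with two edges, with $1$ and $3$ at its
ends and with $2$ and $4$ in the middle. Its polynomial is
$(t_2+t_3+t_4)\,t_3=-t_1t_3$. For $101$, put $2$ and $4$ at the ends and $1$ and
$3$ in the middle, which gives $t_2t_4$. The kernel thus has the basis
$$1,\quad t_2,\quad t_3,\quad t_4,\quad t_1t_3,\quad t_2t_4.$$
It also contains the product $(t_1+t_2)(t_2+t_3)$, which does not come from a
tree. As the theorem predicts, this product is a combination of tree products:
it equals $t_1t_3-t_2t_4$.
\end{example}

We finish by describing how $\Lambda(\rho)$ depends on $\rho$.

\begin{proposition}\label{cone}
There is a finite list of inequalities
\begin{equation}\label{ineq}
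\sum_{j=2}^nb_j\alpha_j\le\sum_Sa_S\,\rho(S),\qquad a_S,b_j\in\N,
\end{equation}
depending only on $n$, such that for every $\rho$ the set $\Lambda(\rho)$
consists of their solutions $\alpha\in\N^{n-1}$. Here $0\cdot\infty=0$.
\end{proposition}

\begin{proof}
For $n=1$ take the empty list. For $n\ge2$, the condition $\alpha_n\le m(\rho)$
is a list of this form. By induction, so is the condition
$\alpha'\in\Lambda(\rho_{\alpha_n})$, with $\rho_{\alpha_n}$ in place of $\rho$.
Each $\rho_{\alpha_n}(S)$ is the minimum of the finitely many expressions in
(\ref{rhok}). Since $a_S\ge0$, an inequality involving these minima holds if and
only if it holds for every choice of one expression for each $S$. Moving the
multiples of $\alpha_n$ to the left gives inequalities of the form (\ref{ineq}).
\end{proof}

\section{Alcoved polytopes}

By Theorem \ref{main}, it remains to prove the first equality in Theorem
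\ref{alcoved}. We prove an inclusion and then compare dimensions; by Theorem
\ref{leastthm}, the following two propositions suffice.

\begin{proposition}
$\Pi(\Theta_u)\subset\ker\calI_{\rho_u}$.
\end{proposition}

\begin{proof}
We may assume that $\Theta_u\neq\emptyset$. Let $i_1,\ldots,i_s$ be a cheapest
tour of $S$, with indices read modulo $s$. The affine functions
$$w_l(\theta):=u_{i_li_{l+1}}-\theta_{i_l}+\theta_{i_{l+1}},\qquad l=1,\ldots,s,$$
take nonnegative integer values on $\Theta_u$, and their sum is the constant
$\rho_u(S)$. Let $a\in\N^s$ have sum $\rho_u(S)+1$. At each point of $\Theta_u$
we have $w_l<a_l$ for some $l$. Therefore the polynomial
$$Q:=\prod_{l=1}^sw_l(w_l-1)\cdots(w_l-a_l+1)$$
vanishes on $\Theta_u$.

It follows that $Q(D)f=0$ for every combination $f$ of the exponentials of
$\Theta_u$. The terms of lowest degree in this identity show that the leading
form of $Q(D)$ annihilates $f\least$. That leading form is
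$\prod_lD_{i_{l+1}i_l}^{a_l}$. The vectors $e_{i_{l+1}}-e_{i_l}$ span $V_S$, so
as $a$ varies these operators generate $\dd_{V_S}^{\,\rho_u(S)+1}$.
\end{proof}

\begin{proposition}
$\dim\ker\calI_{\rho_u}\le\#\Theta_u$.
\end{proposition}

\begin{proof}
We use induction on $n$; for $n=1$ both sides equal $1$. Let $n\ge2$ and
$$m:=m(\rho_u)=\min_{i<n}(u_{in}+u_{ni}).$$
Given $\theta_1,\ldots,\theta_{n-1}$ with $\theta_i-\theta_j\le u_{ij}$, the
admissible values of $\theta_n$ are the integers with
$$\max_{i<n}(\theta_i-u_{in})\le\theta_n\le\min_{j<n}(\theta_j+u_{nj}).$$
For $k\ge0$, there are more than $k$ of them if and only if $k\le m$ and
$\theta_i-\theta_j\le u_{in}+u_{nj}-k$ for all $i\neq j$ in $[n-1]$. Hence
\begin{equation}\label{count}
\#\Theta_u=\sum_{0\le k\le m}\#\Theta_{u^k},\qquad
u^k_{ij}:=\min\{u_{ij},\ u_{in}+u_{nj}-k\}.
\end{equation}

Let $f=t_n^kg$ be a nonzero element of $\ker\calI_{\rho_u}$, written as in
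(\ref{peel}). By Proposition \ref{restrict}, $k\le m$. We claim that
$\bar g\in\ker\calI_{\rho_{u^k}}$. Take $S\subset[n-1]$ and a cheapest tour of
$S$ for $u^k$. There are two cases.

1. Every step $i\to j$ of the tour has $u^k_{ij}=u_{ij}$. Then, by
(\ref{degg}),
$$\deg_S\bar g\le\deg_Sf\le\rho_u(S)\le\rho_{u^k}(S).$$

2. Some steps have $u^k_{ij}<u_{ij}$, hence $u^k_{ij}=u_{in}+u_{nj}-k$. Reroute
each of these steps through $n$. The tour then breaks into tours of sets
$S_1\cup n,\ldots,S_h\cup n$, where $h$ is the number of rerouted steps and
$S_1,\ldots,S_h$ partition $S$. By (\ref{degg}) and Lemma \ref{rules},
$$\rho_{u^k}(S)\ge\sum_{l=1}^h\big(\rho_u(S_l\cup n)-k\big)
\ge\sum_{l=1}^h\deg_{S_l\cup n}g\ge\deg_{S\cup n}g\ge\deg_S\bar g.$$

This proves the claim. Filter $\ker\calI_{\rho_u}$ by divisibility by the powers
of $t_n$. The $k$th quotient vanishes for $k>m$, and for $k\le m$ the map
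$f\mapsto(f/t_n^k)|_{V_{[n-1]}}$ embeds it in $\ker\calI_{\rho_{u^k}}$. The
induction hypothesis and (\ref{count}) complete the proof.
\end{proof}

The interior lattice points of a full-dimensional alcoved polytope are obtained
by lowering every $u_{ij}$ by one. This lowers $\rho_u(S)$ by $\#S$, so Theorem
\ref{alcoved} contains an internal layer as well as an external one. Combined
with Theorem \ref{main}, it also identifies many of the ideals of Corollary
\ref{pure}.

\begin{corollary}\label{heights}
Let $G$ be a connected graph on $[n]$ with edge weights $c_{ij}\in\N$, such that
every cycle has even total weight. Then the dimension of the kernel of
$(D_{ij}^{\,c_{ij}+1}\mid ij\in G)$ is the number of maps $h:[n]\to\Z$ with
$h(1)=0$ and
$$h(i)-h(j)\in\{-c_{ij},\,-c_{ij}+2,\,\ldots,\,c_{ij}\}\qquad(ij\in G).$$
\end{corollary}

\begin{proof}
Let $\bar c_{ij}$ be the least weight of a path from $i$ to $j$ in $G$. By the
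parity assumption there is $\eta\in\{0,1\}^n$, with $\eta_1=0$, such that every
path from $i$ to $j$ has weight congruent to $\eta_i-\eta_j$ modulo $2$. Put
$$u_{ij}:=(\bar c_{ij}-\eta_i+\eta_j)/2\in\Z.$$
Normalizing $\theta_1=0$, the substitution $h=2\theta+\eta$ identifies
$\Theta_u$ with the set of maps in the statement. Also, $\rho_u(S)$ is half the
cost of a cheapest tour of $S$ for $\bar c$.

Suppose that a tree $T$ on $[n]$ has $\dist(i,j)\le c_{ij}$ for all $ij\in G$.
Then $\dist(i,j)\le\bar c_{ij}$ for all pairs. A closed walk in $T$ through the
labels in $S$ crosses every edge of $T_S$ at least twice, so
$\ell_T(S)\le\rho_u(S)$. Conversely, a tree that is short for $\rho_u$ has
$\dist(i,j)\le\bar c_{ij}\le c_{ij}$ for $ij\in G$. The two assignments thus have
the same short trees, hence the same kernel by Theorem \ref{main}. Now apply
Theorems \ref{alcoved} and \ref{leastthm}.
\end{proof}

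\begin{example}[Continuation of Example \ref{eg2}]
For a bipartite graph with all $c_{ij}=1$, the maps $h$ are the height functions
of the graph. The $4$-cycle has six of them, and they are the vertices of an
octahedron. The basis of Example \ref{eg2} is a basis for the least space of
this octahedron.
\end{example}

\section{Finite generation}

\begin{proof}[Proof of Theorem \ref{fg}]
We extend each $\rho\in\N^{\calS}$ by $\infty$ outside $\calS$. The elements
(\ref{gens}) lie in $R(\calS)$. If $T$ is short for $\rho$, then
\begin{equation}\label{factor}
z^\rho p_T=\prod_{S\in\calS}z_S^{\rho(S)-\ell_T(S)}\cdot
\prod_{\varepsilon}\Big(t_{A(\varepsilon)}
\prod_{S\in\calS,\ A(\varepsilon)\text{ splits }S}z_S\Big)
\end{equation}
is a product of such elements. By Theorem \ref{main}, they generate $R(\calS)$.

Order the monomials in $t_2,\ldots,t_n$ by the degree reverse lexicographic
order with $t_2>\cdots>t_n$, and break ties by any monomial order in the
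variables $z_S$. The algebra $R(\calS)$ is graded by the degree in $t$ and the
multidegree in $z$. For a form $f$, the initial monomial of $z^\rho f$ is
$z^\rho t^{\sig f}$. So the initial algebra is spanned by the monomials
$$z^\rho t^\alpha,\qquad \rho\in\N^{\calS},\ \alpha\in\Lambda(\rho).$$
Each of them is the initial monomial of a product (\ref{factor}), which means
that the generators form a sagbi basis. By Proposition \ref{cone}, the exponents
$(\rho,\alpha)$ are all the lattice points of a rational polyhedral cone. The
initial algebra is therefore a normal affine semigroup ring. A subalgebra of a
polynomial ring whose initial algebra is finitely generated and normal is itself
normal and Cohen--Macaulay \cite{CHV}.
\end{proof}

\subsection{Nagata invariants of a graph}

Let $G$ be a connected simple graph on $[n]$, with its edges oriented in any
way. Its cycle space $C$ is the kernel of the map $\partial:\C^{E(G)}\to V$ that
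sends the edge $ij$ to $e_i-e_j$. The additive group $C$ acts on
$\C[z_\varepsilon,w_\varepsilon\mid\varepsilon\in E(G)]$ by Nagata's rule: the
element $\gamma\in C$ fixes each $z_\varepsilon$ and sends $w_\varepsilon$ to
$w_\varepsilon+\gamma_\varepsilon z_\varepsilon$.

\begin{corollary}
The ring of invariants of this action is generated by the variables
$z_\varepsilon$ and the polynomials
$$\sum_{\varepsilon\in\delta(A)}\pm\,w_\varepsilon
\prod_{\varepsilon'\in\delta(A)\setminus\varepsilon}z_{\varepsilon'},\qquad
\emptyset\neq A\subset[n]\setminus\{1\}.$$
Here $\delta(A)$ is the set of edges with exactly one end in $A$, and the sign
records whether $\varepsilon$ leaves or enters $A$.
\end{corollary}

\begin{proof}
Invert the variables $z_\varepsilon$ and put
$s_\varepsilon:=w_\varepsilon/z_\varepsilon$. The group acts on $s$ by
translations. So the invariants of the localized ring are the sums of terms
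$z^cf(t)$, with $c\in\Z^{E(G)}$ and $t:=\partial s$. Such a sum is a polynomial
in $z$ and $w$ if and only if, in each term, $f$ has degree at most
$c_\varepsilon$ in $s_\varepsilon$ for all $\varepsilon$. For $\varepsilon=ij$
this degree is $\deg_{\{i,j\}}f$. Hence the ring of invariants is $R(\calS)$
with $\calS=E(G)$, and the listed polynomials are the generators (\ref{gens}).
\end{proof}

\subsection{Cox rings}

Let $\calU$ be a family of nonzero subspaces of codimension at least $2$ in a
space $V$. Suppose that a smooth variety $W$ is obtained from $\PP(V)$ by
blowing up the strict transforms of the spaces $\PP(U)$, $U\in\calU$, in order
of increasing dimension. The Picard group of $W$ is freely generated by the
hyperplane class $H$ and the irreducible exceptional divisors $E_U$. The
sections of $dH-\sum m_UE_U$ are the forms of degree $d$ that vanish to order at
least $m_U$ along each $U$. They make up the part of degree $d$ of
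$\ker\calI_\rho$, for $\rho(U):=d-m_U$. Consequently,
\begin{equation}\label{cox}
\operatorname{Cox}(W)\cong R(\calU).
\end{equation}

For $n\ge4$, let $W_n$ be obtained in this way from the spaces $V_S$ with
$2\le\#S\le n-2$. Since $V_S\cap V_{S'}=V_{S\cap S'}$, the variety $W_n$ is
smooth; it is the maximal wonderful model \cite{DP} of the arrangement of $n$
hyperplanes in general position in $\PP^{n-2}$. Theorem \ref{fg} and (\ref{cox})
give:

\begin{corollary}
The Cox ring of $W_n$ is Cohen--Macaulay, and it is generated by the sections
that define the exceptional divisors and the strict transforms of the
$2^{n-1}-1$ hyperplanes $t_A=0$. In particular, $W_n$ is a Mori dream space. The
same statements hold for the blow-up of $\PP^{n-2}$ at any set of points of the
form $e_i-e_j$.
\end{corollary}

For $n=4$ these are the $6+7$ known generators for the resolution of Cayley's
cubic surface; cf.\ \cite{HB}.

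\section{Non-graphic configurations}

It remains to prove Theorem \ref{class}. We use three standard facts, for which
see \cite{O}.
\begin{itemize}
\item The matroid of a unimodular configuration is regular, and so are its
minors.
\item Two complex representations of a regular matroid differ only by a linear
isomorphism and a rescaling of the vectors (Brylawski and Lucas).
\item A regular matroid is graphic if and only if it has no minor isomorphic to
$M^*(K_{3,3})$ or $M^*(K_5)$ (Tutte).
\end{itemize}

Let $a_1,a_2,a_3$ span $\C^2$ and have sum zero, and let $b_1,\ldots,b_r$ span
$\C^{r-1}$ and have sum zero. The linear relations among the vectors
$$Y_{3,r}:=\{a_i\otimes b_j\mid i\le3,\ j\le r\}$$
include the row and column sums. By a dimension count, they form exactly the cut
space of $K_{3,r}$. So $Y_{3,r}$ represents $M^*(K_{3,r})$. In the same way, if
$v_1,\ldots,v_5$ span $\C^4$ and have sum zero, then
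$$Y_5:=\{v_i\wedge v_j\mid 1\le i<j\le5\}$$
represents $M^*(K_5)$. For each $i$, the four vectors of $Y_5$ that involve
$v_i$ form a circuit, with span $v_i\wedge\C^4$.

\begin{lemma}\label{quadrics}
Up to a scalar, exactly one nonzero quadratic form vanishes at the nine vectors
of $Y_{3,3}$, and exactly one vanishes on the five spaces $v_i\wedge\C^4$. Both
forms are irreducible.
\end{lemma}

\begin{proof}
In the first case use the coordinates $x_{ij}$ for the basis $a_i\otimes b_j$,
$i,j\le2$. Each of the planes $a_i\otimes\C^2$ and $\C^2\otimes b_j$ contains
three pairwise independent vectors of $Y_{3,3}$, so the form vanishes on it.
Taking $i,j\le2$ leaves only $\lambda x_{11}x_{22}+\mu x_{12}x_{21}$. Vanishing
at $a_3\otimes b_3$ forces $\mu=-\lambda$. The resulting determinant does vanish
on $Y_{3,3}$, and it has rank $4$.

In the second case use the coordinates $x_{ij}$ for the basis $v_i\wedge v_j$,
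$i<j\le4$. Vanishing on $v_i\wedge\C^4$ for $i\le4$ leaves only
$$\lambda x_{12}x_{34}+\mu x_{13}x_{24}+\nu x_{14}x_{23}.$$
The space $v_5\wedge\C^4$ is parametrized by $x_{ij}=y_i-y_j$. After this
substitution, the coefficients of $y_1y_2$ and $y_1y_3$ are $\mu+\nu$ and
$\lambda-\nu$. Hence $\lambda=\nu=-\mu$. The resulting Pfaffian vanishes on all
decomposable bivectors, and it has rank $6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Assume (b). The matroid of $Y$ is that of a connected graph on some vertex set
$[n]$. So we may assume that $Y$ consists of vectors $e_i-e_j$ that span
$V_{[n]}$. A connected subset of $Y$ spans $V_S$, where $S$ is the set of
vertices that it covers. Extending $\rho$ by $\infty$ to the remaining sets $S$,
we obtain (a) from Theorem \ref{main}.

Assume next that (b) fails. Then $Y$ has a minor $Y'$ that represents
$M^*(K_{3,3})$ or $M^*(K_5)$. We may obtain it by deleting a coindependent set
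and contracting an independent set $Y_0$, so that $Y'$ spans
$V':=V/\Span Y_0$. We may identify $Y'$ with $Y_{3,3}$ or $Y_5$.

Let $U'_1,U'_2,\ldots$ be the nine lines, or the five spaces, of Lemma
\ref{quadrics}. Each is spanned by a vector or by a circuit of $Y'$. Every
circuit of $Y'$ is obtained from a circuit of $Y$ by removing elements of $Y_0$.
Hence each $U'_l$ is the image of some $U_l\in\calU(Y)$. Let $\rho$ be $0$ on
the lines spanned by the vectors of $Y_0$, $1$ on the spaces $U_l$, and $\infty$
elsewhere. Then $\ker\calI_\rho$ consists of the polynomials on $V'$ that have
degree at most $1$ along every $U'_l$. A quadratic form has this property
exactly when it vanishes on every $U'_l$. By Lemma \ref{quadrics}, the quadratic
part of $\ker\calI_\rho$ is spanned by a single irreducible form. So (a) fails.

For the last assertion, we may take $Y=Y_{3,r}$. Let $\calU'$ be the family of
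subspaces
$$U'_J:=\Span\{b_j\mid j\in J\}\subset\C^{r-1},\qquad 1\le\#J\le r-3.$$
By Kapranov's construction \cite{K}, the iterated blow-up of $\PP^{r-2}$ along
this family is $\overline M_{0,r+1}$. For $r\ge9$ its Cox ring is not finitely
generated \cite{HKL}. By (\ref{cox}), neither is $R(\calU')$.

Suppose that $R(\calU(Y))$ is finitely generated, and choose generators of the
form $z^\rho f$ with $f$ a nonzero form. Let $F$ be the finite set of the forms
$f$ that occur. Then, for every finite assignment $\rho$ on $\calU(Y)$, the
space $\ker\calI_\rho$ is spanned by the products of members of $F$ that it
contains. The same is true if $\rho$ takes the value $\infty$, since the kernel
is then a union of kernels of finite assignments.

For each $J$ as above, consider the circuit $\{a_3\otimes b_j\mid j\le r\}$
together with the circuits $\{a_i\otimes b_j\mid i\le3\}$, $j\in J$. Each of the
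latter meets the former, so their union is connected and spans some
$U_J\in\calU(Y)$. The quotient of $V$ by $a_3\otimes\C^{r-1}$ is isomorphic to
$\C^{r-1}$, and the image of $U_J$ in it is $U'_J$.

Given $\rho'\in\N^{\calU'}$, let $\rho$ be $0$ on $a_3\otimes\C^{r-1}$, let
$\rho(U_J):=\rho'(U'_J)$, and let $\rho$ be $\infty$ elsewhere. Then
$\ker\calI_\rho$ is the pullback of $\ker\calI_{\rho'}$. By Lemma
\ref{rules}(i), every factor of a nonzero product in this space has degree $0$
along $a_3\otimes\C^{r-1}$, and is therefore a form on $\C^{r-1}$. So each
$\ker\calI_{\rho'}$ is spanned by products of those members $f$ of $F$ that are
forms on $\C^{r-1}$. Using Lemma \ref{rules}(i) again, we see that $R(\calU')$
is generated by the variables $z_{U'}$ and the finitely many elements
$$f\prod_{U'\in\calU'}z_{U'}^{\deg_{U'}f}.$$
This contradiction completes the proof.
\end{proof}

\end{document}
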